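\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Pointed subfactor projections]{Pointed subfactor projections and automorphisms of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina asked whether a given infinite order element of $\Out(F_n)$ has a power that is loxodromic for an action of a finite index subgroup on a hyperbolic space. For exponentially growing elements this is known. We determine exactly which polynomially growing elements are loxodromic for an action of the level $3$ congruence subgroup, or of any congruence subgroup of odd level. In every rank $n\ge3$ they include infinitely many conjugacy classes of Dehn twists and all elements of maximal polynomial degree. The main tool is a subfactor projection that remembers a base point.
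\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In his survey \cite{Bes}, Mladen Bestvina singles out the following as the key question for the study of $\Out(F_n)$ by hyperbolic methods. Given $\phi\in\Out(F_n)$ of infinite order, does some finite index subgroup act on a hyperbolic space so that a power of $\phi$ is loxodromic? For mapping class groups the answer is always yes \cite{BBF}. For $\Out(F_n)$ it is yes when $\phi$ grows exponentially, as Bestvina and Feighn showed using their subfactor projections \cite{BF}.

This leaves the automorphisms of polynomial growth. They have bounded orbits in the splitting complex and the factor complex of every invariant free factor, so they are detected neither by the projections of \cite{BF} nor by Taylor's extension of them \cite{Tay}. In rank $3$, a homomorphism from a finite index subgroup onto a free group makes powers of Nielsen automorphisms loxodromic \cite{GL,Bri}. For $n\ge4$ we know of no earlier polynomially growing example, and the results we know of are obstructions, for semisimple actions on CAT(0) spaces \cite{Bri} and for actions on locally finite quasi-trees \cite{But}.

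In this paper we settle the polynomially growing case for the subgroups
$$\Gamma_m=\ker\big(\Out(F_n)\to\GL_n(\Z/m)\big)$$
with $m$ odd, among them the familiar subgroup $\Gamma_3=\mathrm{IA}_n(\Z/3)$.

\begin{theorem}\label{main}
Let $n\ge3$, let $m\ge3$ be odd, and let $\phi\in\Gamma_m$ have polynomial growth. The following are equivalent:
\begin{enumerate}
\item $\phi$ is loxodromic for some action of $\Gamma_m$ on a hyperbolic space,
\item $\phi$ is loxodromic for some action of $\Gamma_m$ on a quasi-tree,
\item $\phi$ is filling.
\end{enumerate}
\end{theorem}

Here, $\phi$ is \emph{filling} if there are a decomposition $F_n=A*\langle t\rangle$ and an automorphism $\Phi$ representing a positive power of $\phi$ such that $\Phi(A)=A$, $\Phi(t)\in tA$, and no positive power of $\Phi$ maps a nontrivial proper free factor of $A$ onto itself. For example, the Dehn twist that fixes $A$ pointwise and sends $t$ to $wt$ is filling whenever $w\in A$ lies in no proper free factor of $A$. So is every automorphism whose growth has the largest possible degree $n-1$ (Proposition \ref{degree}).

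The actions come from a new projection. A corank one free factor $A$ is the vertex group of a splitting with one nonseparating edge, and each end of that edge supplies $A$ with a base point. Choosing an end amounts to orienting the splitting. For an oriented splitting $Y$ we project to the graph $\PP(A)$ of primitive elements of $A$, which carries an action of $\Aut(A)$, and we write $d_Y$ for the distance between projections.

\begin{theorem}\label{introproj}
Let $n\ge3$, and let $Y$ and $Z$ be oriented splittings of $F_n$ with nonconjugate vertex groups. Then the projection $\pi_Y(Z)$ is nonempty and has diameter at most $13$, and for every marked graph $G$,
$$\min\{d_Y(Z,G),\,d_Z(Y,G)\}\le 84.$$
Moreover, only finitely many oriented splittings $X$ satisfy $d_X(Y,Z)>84$.
\end{theorem}

The proof is built on the central idea of \cite{Tay}, which in turn develops \cite{BF}. Along a folding path, the part of a free factor that overlaps its translates is carried forward. It then blocks progress of the projection, unless it is so small that the factor can be embedded in a nearby marked graph. In our setting the overlap does a second job, since it also locates the base point. Projections to corank one factors without a base point were studied by Hamenst\"adt and Hensel \cite{HH}. Handel and Mosher \cite{HM2} lift to $\Aut(A)$ in order to build hyperbolic actions of subgroups that preserve $A$.

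The graph $\PP(A)$ is a version of the free factor graph for $\Aut(A)$, which is not hyperbolic \cite{BBW}. We therefore also need the following.

\begin{theorem}\label{introtree}
Let $A$ be a free group of finite rank at least $2$. Then $\Aut(A)$ acts on a quasi-tree $\W(A)$ so that stabilizers of primitive elements have bounded orbits. If the outer class of $\Phi\in\Aut(A)$ fixes a splitting of $A$, and no positive power of $\Phi$ preserves a nontrivial proper free factor, then $\Phi$ is loxodromic on $\W(A)$.
\end{theorem}

The closest earlier results concern inner automorphisms. Genevois and Horbez \cite{GH} make conjugation by a sufficiently generic element loxodromic. Bestvina, Bridson and Wade \cite{BBW} show that conjugation by an element lying in no proper free factor has undistorted orbits in the free factor graph.

Finally, in rank $3$ the automorphisms that are not filling are accounted for by the representations of Grunewald and Lubotzky \cite{GL}.

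\begin{theorem}\label{three}
Every infinite order element of $\Out(F_3)$ has a power that is loxodromic for an action of a finite index subgroup on a hyperbolic space.
\end{theorem}

These representations are defined at level $2$, and they show that the parity assumption in Theorem \ref{main} cannot be dropped in rank $3$. For $n\ge4$ we do not decide which of the remaining automorphisms become loxodromic in other finite index subgroups, so Bestvina's question is not answered here for every element. The reader should also keep in mind that in this paper free factors are subgroups and primitive elements are elements. Neither is taken up to conjugacy unless we say so.

\section{Background}\label{background}

Hyperbolic spaces are geodesic, and actions on them are isometric. Let $F$ be a free group of finite rank at least $2$, and write $\ad_g(x)=gxg^{-1}$. An \emph{$F$-tree} is a simplicial tree with a cocompact action of $F$ that has no inversions and trivial edge stabilizers. It is \emph{free} if the action is free, and it is a \emph{splitting} if it is minimal and not a point. We identify a marked graph with its universal cover. A \emph{morphism} is an equivariant map sending edges onto edges, and a \emph{collapse} contracts the components of an invariant subforest. Every $F$-tree is a collapse of a free tree, and every splitting is a collapse of a minimal free tree.

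If a finitely generated subgroup $H$ fixes no point of $R$, then $R^H$ denotes its minimal subtree. A collapse $T\to R$ maps $T^H$ onto $R^H$ and commutes with the nearest point projections to these subtrees. The vertex stabilizers of a one-edge splitting are nontrivial proper free factors, and it is standard that their conjugacy classes determine the splitting.

Fix $n\ge3$. An \emph{oriented splitting} $Y$ of $F_n$ is the conjugacy class of an ordered pair $(A,A')=(A,tAt^{-1})$, where $F_n=A*\langle t\rangle$. We write $S_Y$ for the Bass--Serre tree, $v$ for the vertex fixed by $A$, and $\epsilon$ for the edge $[v,tv]$. The edges at $v$ form two $A$-orbits. No nontrivial element normalizes both $A$ and $A'$, so the group $A$ is attached to $Y$ canonically. Each element of $\Out(F_n)$ fixing $Y$ has a unique representative $\Phi$ with $\Phi(A)=A$ and $\Phi(t)=tz$ for some $z\in A$. Setting
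\begin{equation}\label{pairs}
\alpha=\Phi|_A,\qquad \alpha'=\ad_z\circ\alpha
\end{equation}
identifies the stabilizer of $Y$ with the group of pairs $(\alpha,\alpha')\in\Aut(A)^2$ having equal outer classes. Replacing $t$ by $t^{-1}$ reverses the orientation and interchanges $\alpha$ and $\alpha'$. The automorphism that fixes $A$ pointwise and sends $t$ to $wtw'$ corresponds to $(\ad_w^{-1},\ad_{w'})$.

The vertices of $\PP(A)$ are the primitive elements of $A$, and two are adjacent if they belong to a common basis. This graph is connected by Nielsen's theorem, and $\Aut(A)$ is transitive on its oriented edges. For a splitting $R$ of $A$ and a vertex $x\in R$, let $\sigma(R,x)$ be the set of primitive $a\in A$ such that, for some orbit of edges, $[x,ax]$ contains at most one edge of that orbit. If $c\colon\hat R\to R$ is a collapse of splittings, then $\sigma(R,c(x))\subset\sigma(\hat R,x)$.

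\begin{lemma}\label{sigma}
Let $R$ be a splitting of $A$, where $A$ has rank at least $2$.
\begin{enumerate}
\item For each vertex $x$ and edge $e$, there is a primitive $a$ such that $[x,ax]$ contains no translate of $e$.
\item The set $\sigma(R,x)$ is nonempty and has diameter at most $6$.
\item If a subtree $K$ contains at most one edge from some orbit, then $\bigcup_{x\in K}\sigma(R,x)$ has diameter at most $13$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), collapse all edges outside $Ae$ and take a primitive element fixing the image of $x$.

For (2), we may assume that $R$ is free, so that $A=\pi_1(G,x)$ for a core graph $G$. Let $a$ be a primitive element whose reduced loop crosses an edge $e$ at most once. Choose a maximal tree, omitting $e$ if $e$ is nonseparating. We claim that $a$ is adjacent to a member of the resulting basis. Suppose first that $e$ is nonseparating, with basis element $s$. If $a$ misses $e$, then it is primitive in the factor generated by the other basis elements, and so is adjacent to $s$. If $a$ crosses $e$ once, then it can replace $s$ in the basis. If instead $e$ is separating, then $a$ misses $e$ and is adjacent to any basis element from the far side of $e$. This proves the claim.

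Now let $c$ be a loop that takes a shortest path from $x$ to an embedded circle, goes once around it, and returns. It is primitive and crosses each nonseparating edge at most once. By the claim it is adjacent to a member of the basis given by any maximal tree. Hence $d(a,c)\le3$ for all $a\in\sigma(R,x)$.

For (3), collapse the other orbits of edges. Two vertices $x,y\in K$ become equal or adjacent. If they become equal, then $\sigma(R,x)$ meets $\sigma(R,y)$. If they become adjacent and the edge is nonseparating, then a stable letter lies in both sets. If it is separating, then primitive elements of the two vertex groups are adjacent. Now apply (2).
\end{proof}

A map $f\colon G\to G$ of a marked core graph is \emph{triangular} if it fixes all vertices and the edges can be oriented and ordered $E_1,\dots,E_r$ so that $f(E_i)=E_iu_i$. Here the \emph{suffix} $u_i$ is either trivial or a closed path in $G_{i-1}=E_1\cup\dots\cup E_{i-1}$. Every polynomially growing outer automorphism has a positive power with a triangular representative \cite[Section 5]{BFH}. That power fixes the one-edge splitting obtained by collapsing $G_{r-1}$.

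Lastly, we recall the construction that turns projections into actions.

\begin{theorem}[Theorems A and B of \cite{BBF}]\label{bbf}
Let $\{\C(Y)\}_{Y\in\mathbf Y}$ be isometric copies of a hyperbolic graph, with nonempty subsets $p_Y(Z)\subset\C(Y)$ for $Z\ne Y$. Put $\delta_Y(X,Z)=\diam(p_Y(X)\cup p_Y(Z))$. Suppose there is $\theta$ such that
\begin{enumerate}
\item $\diam\,p_Y(Z)\le\theta$ for all $Y\ne Z$,
\item $\min\{\delta_Y(X,Z),\delta_Z(X,Y)\}\le\theta$ for all distinct $X,Y,Z$, and
\item for all $X,Z$, only finitely many $Y$ have $\delta_Y(X,Z)>\theta$.
\end{enumerate}
Then the $\C(Y)$ embed isometrically in a hyperbolic space $\C(\mathbf Y)$, which is a quasi-tree if they are. Any isometric action on $\bigsqcup\C(Y)$ that preserves the projections extends to $\C(\mathbf Y)$.
\end{theorem}

\section{Folding paths and pointed projections}\label{folding}

Let $Y=(A,A')$ be an oriented splitting, and let $R$ be an $F_n$-tree in which $A$ fixes no point. Let $K(R)$ be the nearest point projection of $R^{A'}$ to $R^A$. This is $R^A\cap R^{A'}$ when the two subtrees meet, and a single vertex otherwise. Define the \emph{pointed projection}
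$$\pi_Y(R)=\bigcup\{\sigma(R^A,x):x\text{ is a vertex of }K(R)\}\subset\PP(A).$$
A collapse $T\to R$ maps $K(T)$ onto $K(R)$, and therefore
\begin{equation}\label{monotone}
\pi_Y(R)\subset\pi_Y(T).
\end{equation}
If the vertex group of $Z$ is not conjugate to $A$, then $A$ fixes no point of $S_Z$, and we set $\pi_Y(Z)=\pi_Y(S_Z)$. We write $d_Y(\cdot,\cdot)$ for the diameter of the union of two projections. These definitions are $\Out(F_n)$-equivariant.

We use a discrete form of folding path. Let $f_0\colon T_0\to T$ be a morphism of free trees, where $T$ is minimal and distinct edges in the same orbit of $T$ are disjoint. The last condition can be arranged by subdividing $T$, which by \eqref{monotone} can only enlarge its projections.

Suppose that $f_i\colon T_i\to T$ has been defined and is not an isomorphism. Choose an orbit $\mathcal E_i$ of edges of $T$ such that two adjacent edges of $T_i$ have the same image in $\mathcal E_i$. Call a component of the union of the edges of $T_i$ over $\mathcal E_i$ a \emph{block}. Each block is a finite tree that maps onto one edge of $T$. Folding every block to a single edge gives a free tree $T_{i+1}$ with fewer orbits of edges, and a morphism $f_{i+1}\colon T_{i+1}\to T$. The process ends at $T$, and we call the result a \emph{folding path}. It has two properties that we need.
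\begin{enumerate}
\item[(F1)] The edges of $T_{i+1}$ over $\mathcal E_i$ are pairwise disjoint.
\item[(F2)] Collapsing the edges over $\mathcal E_i$ in $T_i$ and in $T_{i+1}$ gives the same free tree $R_i$.
\end{enumerate}

A \emph{cusp} of $T_i^A$ is a vertex at which all edges of $T_i^A$ have the same image in $T$. Cusps are the vertices with one gate of \cite[Lemma 3.1]{BF}, and the next lemma is a pointed version of the first part of that result.

\begin{lemma}\label{cusps}
Let $k$ be the first index for which $T_k^A$ has no cusp. Then $d_Y(T_0,T_k)$ is at most
$$6+\diam\,\pi_Y(T_0)+\diam\,\pi_Y(T_{k-1})+\diam\,\pi_Y(T_k),$$
where the term for $T_{k-1}$ is omitted if $k=0$. Moreover, $f_k(T_k^A)=T^A$.
\end{lemma}

\begin{proof}
The index $k$ exists because $T^A$ has no cusp. Every edge of $T_k^A$ extends to a line in $T_k^A$ on which $f_k$ is injective. The image of this line stays within bounded distance of $T^A$, and so lies in $T^A$. This gives the last assertion.

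For the first, assume $k>0$ and put $j=k-1$. By (F2) and \eqref{monotone}, $\pi_Y(T_j)$ meets $\pi_Y(T_k)$. It is therefore enough to show that $\pi_Y(T_0)$ comes within $6$ of $\pi_Y(T_j)$. Using (F2) again, choose vertices $b_i\in K(T_i)$ so that $b_i$ and $b_{i+1}$ have the same image in $R_i$.

Starting from a cusp $x_j$ of $T_j^A$, we construct cusps $x_i$ of $T_i^A$ for $i<j$. Suppose that $x_{i+1}$ is given. The edges $e_1,\dots,e_r$ of $T_{i+1}^A$ at $x_{i+1}$ have a common image and $r\ge2$, so by (F1) they do not lie over $\mathcal E_i$. Hence $x_{i+1}$ is the only point of $T_{i+1}^A$ with its image $\bar x\in R_i$, and the $e_l$ lift to edges of $T_i^A$. Let $N$ be the preimage of $\bar x$ in $T_i^A$. It is a finite tree, the edges of $T_i^A$ leaving it are exactly the lifts of the $e_l$, and they leave at vertices that map to $x_{i+1}$. If $N$ is a point, let $x_i$ be that point. Otherwise $N$ lies in a block, and we let $x_i$ be a vertex of $N$ that does not map to $x_{i+1}$. In both cases $x_i$ is a cusp.

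Since $T_i^A$ has no leaves, every direction at $x_i$ leads to the lift of some $e_l$. So we have a surjection from the directions of $T_{i+1}^A$ at $x_{i+1}$ to those of $T_i^A$ at $x_i$. Composing gives a surjection $\rho$ from the directions at $x_j$ to those at $x_0$ with the following property. If $a\in A$ and $ab_j\ne x_j$, then $ab_0\ne x_0$, and $\rho$ sends the direction of $ab_j$ to the direction of $ab_0$.

Fix an edge $e$ of $T_0^A$ at $x_0$. Blow up the orbit of $x_j$ in $T_j^A$ by inserting an edge $\hat e$ that separates $\rho^{-1}(e)$ from the other directions. Both sets of directions are nonempty, so the result is a splitting $\hat R$ of $A$. We can lift $b_j$ to a vertex $\hat b\in\hat R$ so that, for every $a\in A$, the point $a\hat b$ lies on the $\rho^{-1}(e)$ side of $\hat e$ exactly when $e$ separates $ab_0$ from $x_0$. Indeed, this is automatic unless $ab_j=x_j$. That happens for at most one $a$, which then dictates the lift.

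It follows that for $a,g\in A$, the segment $[b_0,ab_0]$ contains $ge$ if and only if $[\hat b,a\hat b]$ contains $g\hat e$. By Lemma \ref{sigma}(1), the sets $\sigma(T_0^A,b_0)$ and $\sigma(\hat R,\hat b)$ meet. The second contains $\sigma(T_j^A,b_j)$ and has diameter at most $6$.
\end{proof}

\section{Diameter bounds}\label{diameter}

Let $T$ be a free $F_n$-tree. For a vertex $u$ of $S_Y$, write $T^u$ for the minimal subtree of its stabilizer, so that $T^v=T^A$. Say that $A$ is \emph{linked} in $T$ if $T^A\cap T^{A'}\ne\emptyset$. We first dispose of the other case.

\begin{lemma}\label{unlinked}
If $A$ is not linked in $T$, then $T^A/A$ embeds in $T/F_n$, and $T$ collapses to $S_Y$.
\end{lemma}

\begin{proof}
Let $[p,q]$ be the bridge from $T^A$ to $T^{A'}$. Attach an arc to $T^A/A$ joining the images of $p$ and $t^{-1}q$, and map it along the bridge. The resulting graph maps to $T/F_n$, inducing an isomorphism on $\pi_1$. If the ends of the arc are distinct, this map is an immersion.

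Otherwise we may replace $t$ by an element of $tA$ so that $q=tp$. Then $[p,tp]$ runs along a segment to the axis of $t$, follows the axis for one period, and returns along the $t$-translate of the first segment. Folding these two segments together turns the arc into a circle on a stem, possibly of length zero, and the map becomes an immersion. An immersion of connected graphs that is surjective on $\pi_1$ is an embedding. Any edge of the arc in the first case, or of the circle in the second, defines the splitting $S_Y$.
\end{proof}

Now suppose that $A$ is linked, so that $T^u$ meets $T^{u'}$ whenever $u$ and $u'$ are adjacent. For an edge $\eta$ of $S_Y$ at $v$, set
$$K_\eta(T)=T^A\cap\bigcup\{T^u:\eta\text{ separates }u\text{ from }v\}.$$
The union is connected, so $K_\eta(T)$ is a nonempty subtree. We have $aK_\eta(T)=K_{a\eta}(T)$ for $a\in A$, and $K(T)\subset K_\epsilon(T)$. The edges of these subtrees project onto the subgraph of $T^A/A$ that is called $\tilde\Omega$ in \cite{BF,Tay}. The following count shows that each of them is small.

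\begin{lemma}\label{thin}
Suppose that $A$ is linked in $T$, and let $\epsilon'$ be an edge at $v$ that is not in $A\epsilon$. There is an edge $e$ of $T^A$ such that the number of edges of $Ae$ in $K_\epsilon(T)$, plus the number in $K_{\epsilon'}(T)$, is at most one.
\end{lemma}

\begin{proof}
Take any edge $e$ of $T^A$. The set of vertices $u$ with $e\subset T^u$ is finite, since $T^A/A$ is finite and $e$ has trivial stabilizer. Translate $e$ by an element of $F_n$ so that $v$ belongs to this set and is an extreme point of its convex hull in $S_Y$. Then $e\subset T^A$, and $e\subset K_\eta(T)$ for at most one $\eta$. Now $ae\subset K_\eta(T)$ if and only if $e\subset K_{a^{-1}\eta}(T)$, and the edges $a^{-1}\epsilon$ and $a^{-1}\epsilon'$, for $a\in A$, are all distinct.
\end{proof}

\begin{theorem}\label{well}
If $A$ fixes no point of the $F_n$-tree $R$, then $\pi_Y(R)$ is nonempty and has diameter at most $13$.
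\end{theorem}

\begin{proof}
It is nonempty by Lemma \ref{sigma}, and by \eqref{monotone} we may assume that $R$ is free. If $A$ is not linked, then $K(R)$ is a point. Otherwise Lemma \ref{thin} allows us to apply Lemma \ref{sigma}(3) to $K(R)$.
\end{proof}

When $A$ is linked, a vertex $x\in T^A\cap T^{A'}$ determines two more free trees. Replace each vertex $u$ of $S_Y$ by a copy of $T^u$, and attach both ends of the edge $g\epsilon$ to the copies of $gx$. This gives a tree $\hat T$ that collapses to $S_Y$. Collapsing the orbit of $\epsilon$ instead gives a tree $T^\circ$, and the inclusions $T^u\subset T$ define a morphism $T^\circ\to T$.

Say that $A$ is \emph{exposed} in $T$ if some edge of $T^A$ lies in no $T^u$ with $u\ne v$. By Lemma \ref{unlinked}, this holds whenever $A$ is not linked. Exposure takes the place of near embedding, and the next two lemmas are the counterparts of Lemmas 4.1 and 4.2 in the first arXiv version of \cite{Tay}.

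\begin{lemma}\label{exposed}
If $A$ is exposed in $T$, then $T$ has a collapse, other than a point, in common with a free tree that collapses to $S_Y$.
\end{lemma}

\begin{proof}
If $A$ is not linked, use Lemma \ref{unlinked}. Otherwise some edge $e$ of $T$ has exactly one preimage edge in $T^\circ$. Collapse all edges outside the orbits of these two edges. Then $T^\circ\to T$ induces a morphism that is bijective on edges, and hence an isomorphism. So $T$ and $\hat T$ have the required common collapse.
\end{proof}

\begin{lemma}\label{progress}
Let $T_0\to\dots\to T$ be a folding path, and let $k$ be as in Lemma \ref{cusps}. Then $d_Y(T_0,T_k)\le45$. If $A$ is not exposed in $T_k$, then also $d_Y(T_k,T)\le26$.
\end{lemma}

\begin{proof}
The first bound combines Lemma \ref{cusps} and Theorem \ref{well}. Suppose that $A$ is not exposed in $T_k$. Then it is linked, and the subtrees $K_\eta(T_k)$ cover $T_k^A$. As $T_k^A$ is connected, we can choose $\epsilon'\notin A\epsilon$ so that $K=K_\epsilon(T_k)$ meets $K'=K_{\epsilon'}(T_k)$.

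We claim that $G=T_k^A/A$ contains an embedded circle made of the image of a segment of $K$ and the image of a segment of $K'$, one of which may be degenerate. If $K$ or $K'$ fails to embed in $G$, take a shortest segment in it whose distinct endpoints have the same image. If both embed, their images are two trees that cover $G$. Since $G$ is connected and not a tree, their intersection is disconnected. Join two of its components by a shortest path in the first tree, and return through the second. This proves the claim.

Lifting the circle gives a primitive $a\in A$ and a vertex $x\in K\cup K'$ such that $a\in\sigma(T_k^A,x)$ and $[x,ax]$ lies in the union of a translate of $K$ and a translate of $K'$.

By Lemma \ref{cusps}, $f_k$ maps each $T_k^u$ onto $T^u$. So $A$ is linked in $T$, and $f_k$ maps $K_\eta(T_k)$ into $K_\eta(T)$. Thus $[f_k(x),af_k(x)]$ lies in the union of a translate of $K_\epsilon(T)$ and a translate of $K_{\epsilon'}(T)$. Lemma \ref{thin} now gives $a\in\sigma(T^A,f_k(x))$.

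In each of $T_k$ and $T$, the set $K_\epsilon\cup K_{\epsilon'}$ is a subtree to which Lemma \ref{sigma}(3) applies. Hence $a$ is within $13$ of every point of $\pi_Y(T_k)$ and of every point of $\pi_Y(T)$.
\end{proof}

\section{Properties}\label{properties}

We now finish the proof of Theorem \ref{introproj}. For the analogue of Behrstock's inequality, we use a folding path along which one of the two projections does not move.

\begin{theorem}\label{behrstock}
If $Y=(A,A')$ and $Z=(B,B')$ have nonconjugate vertex groups and $T$ is a free tree, then
$$\min\{d_Y(Z,T),\,d_Z(Y,T)\}\le84.$$
\end{theorem}

\begin{proof}
We may take $T$ minimal and subdivided as in Section \ref{folding}. Suppose that $d_Y(Z,T)>84$. Then $T$ does not collapse to $S_Z$, so $B$ is linked in $T$. Choose a vertex $x\in T^B\cap T^{B'}$ and form $\hat T$ and $T^\circ$ with respect to $Z$. Take a folding path from $T_0=T^\circ$ to $T$. Both $T_0$ and $S_Z$ are collapses of $\hat T$, so $d_Y(Z,T_0)\le13$ and $d_Y(T_0,T)>71$. By Lemma \ref{progress}, $A$ is exposed in some $T_k$. Let $T'$ be a free tree that collapses to $S_Y$ and shares with $T_k$ a collapse $R$ other than a point.

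The subtree $T_0^B$ maps isomorphically onto $T^B$, and hence onto $T_k^B$. The image of $x$ lies in $T_k^B\cap T_k^{B'}$. So $\pi_Z(T_k)$ and $\pi_Z(T)$ both contain $\sigma(T^B,x)$.

The translates of $T_k^B$ cover $T_k$, because this is true in $T_0$. Therefore $B$ fixes no point of $R$, and $\pi_Z(T_k)$ and $\pi_Z(T')$ both contain $\pi_Z(R)$. Since $\pi_Z(Y)\subset\pi_Z(T')$, we conclude that $d_Z(Y,T)\le39$.
\end{proof}

\begin{theorem}\label{finite}
For oriented splittings $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>84$.
\end{theorem}

\begin{proof}
Let $T$ be a subdivided Cayley tree that collapses to $S_Z$. A Cayley tree that collapses to $S_X$ has a subdivision $T_0$ with a morphism to $T$. Fix a folding path for this morphism. Choose $L$ so that, for every $i$, edges of $T_i$ with the same image in $T$ are at distance at most $L$.

Suppose that $d_Y(X,Z)>84$, and let $k$ be as in Lemma \ref{cusps}. Then $d_Y(T_k,T)>39$, so $\pi_Y(T_k)$ and $\pi_Y(T)$ are disjoint. The immersion $T_k^A/A\to T_k/F_n$ determines $Y$ up to orientation, and there are finitely many choices of $k$. It therefore suffices to bound the number of edges of $T_k^A/A$. If $A$ is not linked in $T_k$, Lemma \ref{unlinked} does so.

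Otherwise take a vertex $x\in T_k^A\cap T_k^{A'}$, and note that $f_k(x)\in K(T)$. Suppose that $T_k^A$ contains a segment of $2L+3$ edges whose interior vertices have valence two in $T_k^A$. There are no cusps, so $f_k$ is injective on this segment. Its middle edge $e$ is then the only edge of $T_k^A$ with image $f_k(e)$. Choose a primitive $a$ such that $[x,ax]$ contains no edge of $Ae$. Then $[f_k(x),af_k(x)]$ contains no edge of $Af_k(e)$, and so $a\in\pi_Y(T_k)\cap\pi_Y(T)$, a contradiction. A core graph of rank $n-1$ with no such segment has a bounded number of edges.
\end{proof}

These properties allow us to promote actions of $\Aut(A)$ to actions of $\Gamma_m$.

\begin{theorem}\label{extend}
Let $m\ge3$ and let $Y=(A,A')$ be an oriented splitting. Suppose that $\Aut(A)$ acts on a hyperbolic graph $\C$ so that stabilizers of primitive elements have bounded orbits. Then $\Gamma_m$ acts on a hyperbolic space containing an isometric copy of $\C$, on which each element $(\alpha,\alpha')$ of $\Gamma_m$ fixing $Y$ acts as $\alpha$. This space is a quasi-tree if $\C$ is.
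\end{theorem}

\begin{proof}
Fix a primitive $a_0\in A$ and a vertex $o\in\C$, and put $\psi(a)=\{\alpha o:\alpha(a_0)=a\}$ for primitive $a$. These sets are bounded and depend equivariantly on $a$. By transitivity on edges, there is a $\Lambda$ with $\diam(\psi(a)\cup\psi(b))\le\Lambda$ for all adjacent $a,b\in\PP(A)$.

Let $\mathbf Y=\Gamma_m\cdot Y$. An oriented splitting determines a surjection $F_n\to\Z/m$ that kills $A$ and sends $t$ to $1$. This surjection is constant on $\mathbf Y$ and changes sign when the orientation is reversed. Since $m\ge3$, distinct members of $\mathbf Y$ have nonconjugate vertex groups.

Induce the actions of the stabilizer of $Y$ on $\PP(A)$ and on $\C$ up to $\Gamma_m$. For each $Z=(B,B')\in\mathbf Y$ this gives a copy $\C(Z)$ of $\C$ and a copy $\psi_Z$ of $\psi$, defined on $\PP(B)$. Put $p_Z(X)=\psi_Z(\pi_Z(X))$. The hypotheses of Theorem \ref{bbf} hold with $\theta=84\Lambda$, by Theorems \ref{well}, \ref{behrstock} and \ref{finite}. For the second hypothesis, we apply Theorem \ref{behrstock} to a free tree that collapses to $S_X$.
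\end{proof}

\section{Constructing Loxodromic Automorphisms}\label{constructing}

We begin with the graph of Theorem \ref{introtree}. An edge of a splitting of $A$ lifts to a minimal free tree, and so divides $\partial A$ into two nonempty clopen sets, its \emph{sides}. Call a partition obtained in this way a \emph{wall}. Two partitions \emph{cross} if each side of one meets both sides of the other. By Dunwoody's construction of a tree from a nested family of sets \cite[Chapter II]{DD}, a partition into two nonempty clopen sets is a wall if and only if it crosses none of its $A$-translates. Those translates are then the edges of a one-edge splitting. By compactness, a wall crosses only finitely many edges of a given splitting.

Let $\W(A)$ be the graph whose vertices are the walls, two being adjacent if they cross. The action of $\Aut(A)$ on $\partial A$ induces an action on $\W(A)$. A wall that neither equals nor crosses a wall $e$ has a side inside exactly one side of $e$, and two such walls belonging to opposite sides of $e$ do not cross. This has the following consequence.
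\begin{equation}\label{bottleneck}
\parbox{0.85\textwidth}{If an edge $e$ of a splitting lies between edges $e'$ and $e''$, then every path from $e'$ to $e''$ in $\W(A)$ contains a wall that equals or crosses $e$.}
\end{equation}
The use of \eqref{bottleneck} below is modeled on Hagen's proof that contact graphs of cube complexes are quasi-trees \cite{Hag}.

\begin{lemma}\label{quasitree}
The graph $\W(A)$ is a quasi-tree, and stabilizers of primitive elements have bounded orbits in it.
\end{lemma}

\begin{proof}
For primitive $a$, let $W(a)$ be the set of walls separating $a^{\infty}$ from $a^{-\infty}$. We show that it has diameter at most $2$. Extend $a$ to a basis $a,b,\dots$ with Cayley tree $T$, and let $\omega$ be the wall of the edge $[1,a]$. It separates $\{a^\infty,ab^{-\infty}\}$ from $\{a^{-\infty},b^\infty\}$. Let $\theta_k$ send $b$ to $a^kba^k$ and fix the rest of the basis. As $k\to\infty$ we have $\theta_k(ab^{-\infty})\to a^{-\infty}$ and $\theta_k(b^\infty)\to a^\infty$. Hence $\theta_k\omega$ crosses any given member of $W(a)$ for all large $k$. Since the stabilizer of $a$ preserves $W(a)$, it has bounded orbits.

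Every wall lies in some $W(a)$: take for $a$ a stable letter of its one-edge splitting, or a product of primitive elements of the two vertex groups. So every wall is within $2$ of an edge of $T$. Adjacent edges of $T$ lie on the axis of a common primitive element, and so are within $2$ of each other. Thus any two edges of $T$ are joined in $\W(A)$ by a path that follows the segment between them. By \eqref{bottleneck}, every path with the same endpoints comes within $2$ of each vertex of this one. Manning's bottleneck criterion \cite[Theorem 4.6]{Man} now shows that $\W(A)$ is a quasi-tree.
\end{proof}

The next proposition completes the proof of Theorem \ref{introtree}. It uses two published results. The first is the relative form of Stallings' theorem \cite{Swa,DD}. Suppose that $X\subset A$ is a union of cosets $gJ$ of a subgroup $J$, that $X$ and its complement are infinite, and that $X$ differs from $Xs$ by a finite set for each $s\in A$. Then $J$ lies in a proper free factor. The second is that an automorphism acting trivially on $H_1(A;\Z/3)$ fixes every periodic conjugacy class of free factors \cite[Part II, Theorem 3.1]{HM}. Such an automorphism therefore fixes every periodic one-edge splitting.

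\begin{proposition}\label{lox}
Suppose that the outer class of $\Phi\in\Aut(A)$ fixes a splitting, and that no positive power of $\Phi$ preserves a nontrivial proper free factor. Then $\Phi$ is loxodromic on $\W(A)$.
\end{proposition}

\begin{proof}
Pass to a power that acts trivially on $H_1(A;\Z/3)$ and whose outer class fixes a one-edge splitting $R$. Then $\Phi$ acts on $R$, and no positive power fixes a vertex. So $\Phi$ has an axis $L$. Its ends are points $L^\pm\in\partial A$, and $\Phi^j\xi\to L^+$ for all $\xi\ne L^-$. In particular, $L^\pm$ do not depend on $R$. Among all invariant one-edge splittings, choose $R$ to minimize the translation length of $\Phi$. We will show that a wall can cross only boundedly many edges of $L$.

Exhaust $L$ by segments $I_1\subset I_2\subset\cdots$, and put $I_\infty=L$. For a vertex $v$ of $R$ and $k\le\infty$, let $\Wh_k(v)$ be the graph whose vertices are the edges at $v$, two being joined if they lie in a common $A$-translate of $I_k$. It is locally finite when $k<\infty$. For an edge $\eta$ at $v$, let $H_\eta\subset\partial A$ be its side facing away from $v$. Say that a clopen set $U$ is \emph{based at $v$} if each $H_\eta$ lies in $U$ or in its complement. The union of the $H_\eta$ is dense, so we may identify such a $U$ with a set of vertices of $\Wh_k(v)$.

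\smallskip
\emph{Step 1. For large $k$, every clopen set $U\ne\emptyset,\partial A$ based at a vertex $v$ is joined to its complement by an edge of $\Wh_k(v)$.}

Following the treatment of filling paths in \cite{HM3}, let $J_k$ be generated by the elements $g\in A$ for which $gI_k$ and $I_k$ share an edge. The smallest free factors containing the $J_k$ increase with $k$. So they are eventually equal to the smallest free factor containing $J_\infty$. This factor is nontrivial and $\Phi$-invariant, and hence is $A$.

Suppose that $U$ is not joined to its complement. Color an edge of $R$ black if its direction from $v$ belongs to $U$, and white otherwise. Every translate of $I_k$ is monochromatic. Hence, for an edge $e$ of $I_k$, the set $X=\{g:ge\text{ is black}\}$ is a union of cosets $gJ_k$. If $g_i\to\xi\in\partial A$, then the side of $g_ie$ facing away from $v$ converges to $\xi$. Thus $X\cup U$ is clopen in $A\cup\partial A$. It follows that $X$ satisfies the hypotheses of the relative Stallings theorem, so $J_k$ lies in a proper free factor. This is impossible for large $k$.

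\smallskip
For an edge $e$ at $v$, put $D=\partial A\setminus H_e$. Let $\B_k(v,e)$ consist of the clopen sets $U\subset D$ based at $v$ for which every edge of $\Wh_k(v)$ leaving $U$ ends at $e$. This family contains $D$ and is closed under symmetric difference.

\smallskip
\emph{Step 2. For large $k$ and all $v$ and $e$, we have $\B_k(v,e)=\{\emptyset,D\}$.}

There are finitely many orbits of pairs $(v,e)$, so we may fix one. By Step 1, for large $k$ a member of $\B_k(v,e)$ is determined by the neighbors of $e$ that it contains. So these families are eventually finite. They decrease with $k$, and hence are eventually equal to $\B_\infty(v,e)$. Suppose that this contains a set $U\ne\emptyset,D$.

We check that $U$ and its complement form a wall. Let $1\ne g\in A$. Suppose first that $gv\ne v$, and let $\eta$ at $v$ and $\eta'$ at $gv$ be the end edges of $[v,gv]$. Then $H_\eta\cup H_{\eta'}=\partial A$, so the side of $U$ missing $H_\eta$ is disjoint from the side of $gU$ missing $H_{\eta'}$. Now suppose that $gv=v$. Let $U_1$ be the side of $U$ that omits $ge$, and $U_2$ the side of $gU$ that omits $e$. Then $U_1\cap U_2$ contains neither $e$ nor $ge$. An edge of $\Wh_\infty(v)$ that starts in $U_1\cap U_2$ and leaves $U_1$ must end at $e$. It then leaves $U_2$ as well, and so must end at $ge\ne e$, which is absurd. The same argument applies with $U_1$ and $U_2$ interchanged. So no edge leaves $U_1\cap U_2$, and this set is empty by Step 1.

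Let $R'$ be the one-edge splitting defined by $U$. Some $\Psi$ in the outer class of $\Phi^2$ fixes $v$ and $e$. It permutes the translates of $L$, and hence the finite set $\B_\infty(v,e)$. So some power $\Psi^r$ fixes $U$. Thus $R'$ is periodic, and therefore fixed, under the outer class of $\Phi$.

The axis of $\Phi$ in $R'$ consists of the walls $gU$ that separate $L^+$ from $L^-$. For such $g$, the line $g^{-1}L$ gives an edge of $\Wh_\infty(v)$ leaving $U$, and so $ge\subset L$. Hence $gU\mapsto ge$ is a $\Phi^{2r}$-equivariant injection from the edges of that axis to the edges of $L$. By Step 1, $D\setminus U$ is joined to $e$. So some translate of $L$ contains $e$ and has both ends outside $U$, and the injection is not onto. Therefore $\Phi$ has smaller translation length in $R'$ than in $R$, a contradiction.

\smallskip
\emph{Step 3. For large $k$, no wall crosses every edge of $I_k$.}

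This is Whitehead's cut vertex argument; compare \cite{Sta}. Suppose that $\omega$ is such a wall. Since $\omega$ crosses finitely many edges of $R$, it crosses an edge $e$ with an endpoint $v$ such that it crosses no other edge at $v$. For $\eta\ne e$ at $v$, the complement of $H_\eta$ contains $H_e$ and so meets both sides of $\omega$. Hence $H_\eta$ lies in one side of $\omega$. Intersecting $D$ with a side of $\omega$ therefore gives a set $U\ne\emptyset,D$ based at $v$.

If a translate $gI_k$ contained edges $\eta\in U$ and $\eta'\in D\setminus U$, then both sides of $g\omega$ would meet both $H_\eta$ and $H_{\eta'}$. So $g\omega$ would cross $\omega$, which is impossible. Thus $U\in\B_k(v,e)$, contrary to Step 2.

\smallskip
The edges of $L$ crossed by a given wall are consecutive. By Step 3 and translation by $\Phi$, their number is at most some $M$ independent of the wall. By \eqref{bottleneck}, a path in $\W(A)$ joining two edges of $L$ with $N$ edges between them has at least $N/(M+1)$ vertices. So $\Phi$ is loxodromic.
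\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$ in Theorem \ref{main}]
Let $A$, $t$ and $\Phi$ be as in the definition of filling. The outer class of $\Phi|_A$ grows polynomially, so it has a power that fixes a splitting of $A$. By Proposition \ref{lox}, $\Phi|_A$ is loxodromic on $\W(A)$. By Lemma \ref{quasitree}, we may apply Theorem \ref{extend} with $\C=\W(A)$. A power of $\phi$, and hence $\phi$, is loxodromic on the resulting quasi-tree.
\end{proof}

Free factors are malnormal and closed under roots. So a positive power of $\ad_w$ preserves a nontrivial free factor only if that factor contains $w$, which justifies the Dehn twist examples in the introduction. For the other examples, recall that the \emph{degree} of $\phi$ is the least $d$ such that every conjugacy class has length $O(k^d)$ under $\phi^k$. In rank $r$ the degree is at most $r-1$ \cite{Lev}. By adding a fixed generator, we see that elements then have length $O(k^r)$ under the iterates of any representative.

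\begin{proposition}\label{degree}
For $n\ge3$, every polynomially growing $\phi\in\Out(F_n)$ of degree $n-1$ is filling.
\end{proposition}

\begin{proof}
We pass to powers freely, and assume that $\phi$ fixes a one-edge splitting. If this is a free product of factors of rank at most $n-2$, then a representative preserves both factors and the degree is at most $n-2$. So $\phi$ fixes an oriented splitting and is a pair $(\alpha,\alpha')$ as in \eqref{pairs}. Suppose that $\phi$ is not filling. Then we may assume that $\alpha$ preserves a nontrivial proper free factor $B$ of $A$, and likewise for $\alpha'$.

We claim that $|\alpha^k(g)|=O(k^{n-2})$ for $1\ne g\in A$. Cyclic lengths in $A$ satisfy this bound, so we need only bound the distance from $1$ to the axis of $\alpha^k(g)$ in a Cayley tree. The distance between the axes of two elements is at most the cyclic length of their product. So for each $1\ne b\in B$, this axis passes within $O(k^{n-2})$ of the axis of $\alpha^k(b)$. If $B$ is not cyclic, apply this to two noncommuting elements of $B$. Their images have length $O(k^{n-2})$, and the axes of these images overlap in less than the sum of their lengths, so the claim follows. If $B$ is cyclic, we may assume $g\notin B$. By bounded cancellation, the distance from $1$ to the projection of $\alpha^k(g^\infty)$ to the axis of $B$ is $O(k)$, and the claim follows again.

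The same bound holds for $\alpha'$. Write $\Phi^k(t)=tz_k$. Then $z_k$ conjugates $\alpha^k(g)$ to $\alpha'^k(g)$ for every $g$ in the noncyclic group $A$, so $|z_k|=O(k^{n-2})$. Thus $\phi$ has degree at most $n-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We first recall the representations from \cite{GL}. For a surjection $\chi\colon F_3\to\{\pm1\}$, consider the functions $c\colon F_3\to\Z$ with $c(gh)=c(g)+\chi(g)c(h)$. They form a copy of $\Z^3$, and its quotient $M_\chi$ by the function $(1-\chi)/2$ is a copy of $\Z^2$. Automorphisms fixing $\chi$ act on $M_\chi$, and $\ad_g$ acts as $\chi(g)$. So $\Gamma_2$ maps to $\mathrm{PGL}_2(\Z)$, which acts on a tree with finite stabilizers. Any element of infinite order on $M_\chi$ is loxodromic on this tree.

By \cite[Theorem 5.1]{BF}, we may assume that $\phi$ grows polynomially. Every one-edge splitting of $F_3$ has a vertex group of rank $2$. So after passing to a power, $\phi$ fixes an oriented splitting $A*\langle t\rangle$. Suppose that it has infinite order in $\Out(A)=\GL_2(\Z)$, and take $\chi$ trivial on $A$. Then $M_\chi=\mathrm{Hom}(A,\Z)$, and we are done.

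Otherwise a power of $\phi$ fixes $A$ pointwise and sends $t$ to $wtw'$. If $w$ or $w'$ lies in no proper free factor of $A$, then $\phi$ is filling and the implication $(3)\Rightarrow(2)$ applies. In the remaining case $w=a^i$ and $w'=b^j$, with $a$ and $b$ primitive in $A$. After squaring, and inverting $t$ if necessary, $i$ and $j$ are even and $i\ne0$.

Extend $a$ to a basis $a,a'$ of $A$, and set $\chi(a)=1$ and $\chi(a')=-1$. Let $c$ and $c'$ take the values $(1,0,0)$ and $(0,0,1)$ on $(a,a',t)$. They form a basis of $M_\chi$, and
$$c'\circ\phi=c',\qquad c\circ\phi=c+\big(i+\chi(t)\,c(b^j)\big)c'.$$
The number $c(b^j)$ does not depend on $\chi(t)$. So for some choice of $\chi(t)$, the automorphism $\phi$ acts as a nontrivial unipotent.
\end{proof}

\section{Obstructions}\label{obstructions}

It remains to prove $(1)\Rightarrow(3)$ in Theorem \ref{main}. Fix an action of $\Gamma_m$ on a hyperbolic space, with $m$ odd. Let $q$ be the index of $\Gamma_m$. For $g\in\Out(F_n)$, let $\ell(g)$ be the stable translation length of $g^q$ divided by $q$. The function $\ell$ is invariant under conjugation by $\Gamma_m$, and $\ell(g^k)=|k|\ell(g)$.

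\begin{lemma}\label{length}
Let $g,h\in\Out(F_n)$.
\begin{enumerate}
\item If $g$ normalizes a subgroup $N$ on which $\ell$ vanishes, and $h\in N$, then $\ell(hg)=\ell(g)$.
\item If $g$ and $h$ commute, then $\ell(gh)=|\ell(g)\pm\ell(h)|$ for some choice of sign.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two standard facts; see \cite[Section 3]{CCMT}. A group without loxodromic elements either has bounded orbits or fixes exactly one boundary point. The stabilizer of a boundary point carries the homogeneous Busemann quasimorphism $\beta$, and $|\beta|$ is the stable translation length.

For (1), put $N'=N\cap\Gamma_m$, so that $(hg)^{qk}\in N'g^{qk}$ for all $k$. If $N'$ has bounded orbits, the claim follows because $g^q$ normalizes $N'$. Otherwise $g^q$ fixes the unique boundary point fixed by $N'$. Since $\beta$ vanishes on $N'$, the difference $\beta((hg)^{qk})-\beta(g^{qk})$ is bounded, and hence zero.

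For (2), by (1) we may assume that $\ell(g)>0$. Then $h^q$ fixes the attracting point of $g^q$, and $\beta$ is additive on commuting elements.
\end{proof}

The next lemma compares the translation lengths of commuting conjugate elements. This is the idea behind Gersten's obstruction to CAT(0) actions and its variants in \cite{Bri}. It is the only place where we use that $m$ is odd.

\begin{lemma}\label{transvection}
Let $F_n=B*W$, where $W$ has rank at least $2$, and let $w\in B$. Suppose that $\lambda$ fixes $B$ pointwise, sends one element $x$ of a basis of $W$ to $wx$, and fixes the others. Then $\ell(\lambda)=0$.
\end{lemma}

\begin{proof}
Enlarging $B$, we may assume that $W$ has rank $2$. For an ordered basis $(x,y)$ of $W$, write $\lambda(x,y)$ for the automorphism that sends $x$ to $wx$ and fixes $y$ and $B$. Extend $\theta\in\Aut(W)$ by the identity on $B$. Then $\theta$ conjugates $\lambda(x,y)$ to $\lambda(\theta x,\theta y)$. So $\ell(\lambda(x,y))$ depends only on the classes of $x$ and $y$ in $H_1(W;\Z/m)$.

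Suppose that $\nu=\ell(\lambda(x,y))>0$, and put $\ell_k=\ell(\lambda(y,xy^k))$. This sequence has period $m$. The automorphism $\lambda(x,y)=\lambda(xy^k,y)$ commutes with $\lambda(y,xy^k)$, and their product is $\lambda(y,y^{-1}xy^k)$. By Lemma \ref{length}(2), $\ell_{k-1}=|\nu\pm\ell_k|$, and so
$$\ell_{k-1}\equiv\nu\pm\ell_k\pmod{2\nu}.$$
Applying this $m$ times gives $\ell_0\equiv\nu\pm\ell_0\pmod{2\nu}$, since $m$ is odd. The plus sign is impossible, so $2\ell_0/\nu$ is an odd integer. In particular $\ell_0>0$. Interchanging $x$ and $y$ shows that $2\nu/\ell_0$ is also an odd integer. But the product of these two numbers is $4$.
\end{proof}

Inverting $x$ gives the same conclusion for right multiplication by $w$.

\begin{lemma}\label{triangular}
Suppose that $\phi$ has a triangular representative $f\colon G\to G$ in which every nontrivial suffix $u_i$ lies in a component of $G_{i-1}$ of rank at most $n-2$. Then $\ell(\phi)=0$.
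\end{lemma}

\begin{proof}
We induct on the number of nontrivial suffixes. Let $E_i$ be the last edge with one, and let $B$ be the fundamental group of $G_{i-1}$ at the terminal vertex of $E_i$. For $w\in B$, let $\tau_w$ send $E_i$ to $E_iw$ and fix the other edges. If $E_i$ is nonseparating, Lemma \ref{transvection} applies to $\tau_w$. If $E_i$ is separating, then $\tau_w$ conjugates the free factor on its other side by $w^{\pm1}$, and so is a product of commuting automorphisms to which that lemma applies. In both cases $\ell(\tau_w)=0$.

The map $f$ fixes the edges after $E_i$. So $f\tau_w\simeq\tau_{w'}f$, where $w'=u_if(w)u_i^{-1}$. Hence $\phi$ normalizes the group of all $\tau_w$. By Lemma \ref{length}(1) we may replace $f$ by $\tau_{u_i}^{-1}f$, which has one nontrivial suffix fewer.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem \ref{main}]
Let $\phi$ be polynomially growing and not filling. We show that $\ell(\phi)=0$, passing to powers as needed. If no power of $\phi$ preserves the conjugacy class of a corank one free factor, then Lemma \ref{triangular} applies to any triangular representative.

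Otherwise we may assume that $\phi=(\alpha,\alpha')$ as in \eqref{pairs}. Since $\phi$ is not filling, we may also assume that $\alpha$ and $\alpha'$ preserve nontrivial proper free factors $B$ and $B'$ of $A$. By Lemma \ref{transvection}, $\ell$ vanishes on the subgroups $\ad(B)\times1$ and $1\times\ad(B')$. So by Lemma \ref{length}(1), replacing $\phi$ by $(\ad_b\alpha,\ad_{b'}\alpha')$ with $b\in B$ and $b'\in B'$ does not change $\ell(\phi)$.

Let $f\colon G\to G$ be a triangular representative of the outer class of $\alpha$, and let $\tilde f$ be the lift corresponding to $\alpha$ on the universal cover $T$. Let $E_i$ be the last edge in the image of $T^B$. The component of the preimage of $G_i$ that contains $T^B$ is $\tilde f$-invariant, because $\alpha(B)=B$. Collapse the lifts of $G_{i-1}$ in this component. Then $\tilde f$ induces an automorphism of the resulting tree. It preserves the minimal $B$-subtree, which has finitely many $B$-orbits of edges and at least one. So for some $r\ge1$ and $b\in B$, the map $b\tilde f^r$ fixes an edge of this subtree. Since $f(E_i)$ begins with $E_i$, it fixes the initial vertex of the corresponding edge of $T$. The same argument applies to $\alpha'$.

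After passing to a power and making a replacement as above, we may therefore assume that the lifts corresponding to $\alpha$ and $\alpha'$ fix vertices $p$ and $p'$ of $T$. Attach a new edge to $G$ joining the images of $p$ and $p'$, marked so that one of its lifts joins $p\in T$ to $tp'\in tT$. Extend $f$ by the identity on this edge. The result is a triangular representative of $(\alpha,\alpha')$. Each nontrivial suffix $u_j$ lies in the proper subgraph $G_{j-1}$ of the core graph $G$, whose components have rank at most $n-2$. Lemma \ref{triangular} gives $\ell(\phi)=0$.
\end{proof}

Since $(2)\Rightarrow(1)$ is immediate, this completes the proof of Theorem \ref{main}.

\end{document}
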